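\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sth}{\mathbb S^3}
\newcommand{\bd}{\partial}

\title{Twist manifolds and Stein domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

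\begin{abstract}
We prove that the product of an interval with a compact orientable 3-manifold with nonempty boundary is a Stein domain if and only if the 3-manifold is irreducible. We also decide exactly when such a product is Stein after negatively framed 2-handles are attached along disjoint curves in the boundary surface. The method is to run a sutured manifold hierarchy backwards, attaching a Weinstein handle at each step. It follows that every twisted face-pairing manifold of Cannon, Floyd, and Parry is Stein fillable, and that the Poincar\'e sphere is not a twisted face-pairing manifold. It also follows that the double branched cover of every alternating link, and in particular every Fibonacci manifold, is Stein fillable with both orientations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The branched cyclic covers of two-bridge knots are a standard testing ground for questions about foliations and contact structures. Many of them, including all but a few Fibonacci manifolds, are hyperbolic $L$-spaces \cite{HKM98, OS05, Ter14}. An $L$-space has no co-orientable taut foliation \cite{OS04, Bow16, KR17}, so the usual source of tight contact structures \cite{ET98} is not available for these manifolds. They are therefore natural test cases for the long-standing question of which hyperbolic 3-manifolds carry tight contact structures.

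Cannon, Floyd, Lambert, Parry, and Purcell \cite{CFLPP} described all of these covers by bi-twisted face-pairings. The bi-twist construction takes a face-pairing of a 3-ball and a nonzero integer multiplier for each edge cycle, and it produces every closed orientable 3-manifold \cite{CFP4}. The older twist construction \cite{CFP1, CFP2} allows only positive multipliers. Its inventors expected that it misses some manifolds \cite{CFP4}. In this paper, we show that the sign of the multipliers has a geometric meaning: positive multipliers produce boundaries of Stein domains. This is a case of a theorem about arbitrary 3-manifolds with boundary, which has three kinds of consequences.

First, it decides the existence of a Stein structure on a large class of smooth 4-manifolds, including all products $N\times I$ with $\bd N\neq\emptyset$. For this class, embedded spheres are the only obstruction.

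Second, it gives Stein fillable, hence tight, contact structures on many closed 3-manifolds, with no hypothesis on their homology or their foliations. These include the double branched covers of all alternating links, with either orientation.

Third, it gives obstructions to being a twist manifold, and so confirms the expectation of Cannon, Floyd, and Parry.

\subsection{Twisted doubles}\label{sec-doubles}

All manifolds are smooth and oriented, and $I=[-1,1]$. A Stein domain is compact, and its complex structure is required to induce the given orientation.

Let $N$ be a compact connected 3-manifold with nonempty boundary. After its corners are rounded, the 4-manifold $N\times I$ has boundary the double $DN$. We call the surface $\bd N\times\{0\}\subset DN$ the \emph{equator}. Let $\gamma=\gamma_1\cup\dots\cup\gamma_k$ be a union of disjoint simple closed curves in $\bd N$. It may be empty, and it may contain parallel curves. We regard $\gamma$ as a link on the equator, and we measure framings from the one that the equator determines.

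\begin{definition}
For positive integers $n=(n_1,\dots,n_k)$, let $W(N,\gamma,n)$ be the 4-manifold obtained from $N\times I$ by attaching a 2-handle along each $\gamma_j$ with framing $-n_j$. When every $n_j$ is $1$, we write $W(N,\gamma)$, and we call $M(N,\gamma)=\bd W(N,\gamma)$ a \emph{twisted double}.
\end{definition}

Thus $M(N,\gamma)$ is the union of $N$ and its mirror image, glued by Dehn twists of one handedness about disjoint curves. The oriented manifold $W(N,\gamma,n)$ does not depend on how $N\times I$ is oriented, since the reflection of $I$ fixes the equator pointwise. Our main theorem is the following.

\begin{named}{Theorem~\ref{thm-main}}
The manifold $W(N,\gamma,n)$ admits the structure of a Stein domain if and only if $N$ is irreducible and no $\gamma_j$ with $n_j=1$ bounds a disk in $N$. In particular, $N\times I$ is a Stein domain if and only if $N$ is irreducible.
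\end{named}

A curve that bounds a disk has no effect on the twisted double, so we obtain:

\begin{named}{Corollary~\ref{cor-doubles}}
If $N$ is irreducible, then every twisted double $M(N,\gamma)$ is Stein fillable.
\end{named}

The main step is a characterization of taut sutured manifolds. The terms are reviewed in Section~\ref{sec-sutured}.

\begin{named}{Theorem~\ref{thm-taut}}
A connected sutured manifold $(N,\Gamma)$ is taut if and only if $N\times I$ has a Stein structure for which the equator is convex with dividing set $\Gamma$.
\end{named}

\begin{remark}
Honda, Kazez, and Mati\'c \cite{HKM02} proved that a taut sutured manifold carries a tight contact structure, and the converse for irreducible manifolds. What is new in Theorem~\ref{thm-taut} is the passage to the double and its Stein filling. The handle we attach at each step is due to Avdek \cite{Avd21}. Earlier work is discussed further in Section~\ref{sec-history}.
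\end{remark}

\subsection{Twist manifolds and the Fibonacci and Sieradski manifolds}

A \emph{twist manifold} is a bi-twist manifold $M(\epsilon,m)$ whose multipliers are all positive. The $n$-th Fibonacci manifold $F_n$ and the $n$-th Sieradski manifold $S_n$ are the $n$-fold branched cyclic covers of the figure-eight knot and the trefoil. We will prove:

\begin{named}{Theorem~\ref{thm-twist}}
Every twist manifold, suitably oriented, bounds a Stein domain whose intersection form embeds in a diagonal lattice $\langle -1\rangle^k$.
\end{named}

\begin{named}{Corollary~\ref{cor-nottwist}}
The Poincar\'e homology sphere $S_5$ is not a twist manifold. Neither is the 3-torus, nor any closed 3-manifold with a nonzero triple cup product on $H^1(\,\cdot\,;\Q)$.
\end{named}

The description of $S_5$ in \cite{CFLPP} uses multipliers of both signs. The corollary shows that every bi-twist description of $S_5$ must do so. On the side of existence, we have:

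\begin{named}{Theorem~\ref{thm-alt}}
The double branched cover of an alternating link is Stein fillable with each of its orientations.
\end{named}

\begin{named}{Corollary~\ref{cor-twobridge}}
Let $K$ be a two-bridge knot with continued fraction $[2a_1,2a_2,\dots,2a_{2g}]$, where every $a_i$ is positive. Then every branched cyclic cover of $K$ is Stein fillable with each of its orientations. In particular, this holds for every Fibonacci manifold.
\end{named}

Here $[b_1,b_2,\dots]=b_1+1/(b_2+\cdots)$, as in \cite{CFLPP}. We do not classify the twist manifolds, and our method does not treat multipliers of mixed sign. Some restriction is needed in that case, since $S_5$ has no filling with one of its orientations \cite{Lis98}.

\begin{problem}
Which of the remaining branched cyclic covers of two-bridge knots are Stein fillable?
\end{problem}

\subsection{Organization}
In Section~\ref{sec-examples}, we work through examples of twisted doubles and relate them to face-pairings and to alternating links. Section~\ref{sec-sutured} recalls what we need about sutured manifolds and convex surfaces, and shows that $\gamma$ is compatible with a taut sutured structure. The Stein structures are constructed in Section~\ref{sec-stein}, and the applications are proved in Section~\ref{sec-applications}. Section~\ref{sec-history} surveys earlier work.

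\section{Twisted doubles: lens spaces and Fibonacci manifolds}\label{sec-examples}

We begin with the smallest example.

\begin{example}
Let $N$ be a solid torus, and let $\gamma$ be a curve that runs $p\geq 2$ times in the longitudinal direction. Then $M(N,\gamma)$ is a lens space whose fundamental group has order $p^2$, and $W(N,\gamma)$ is the rational homology ball used in the rational blow-down. It is known to be Stein \cite{LM14}. If $\gamma$ is a meridian instead, then $W(N,\gamma)$ contains a sphere of square $-1$ and is not Stein.
\end{example}

Curves like that meridian can always be split off.

\begin{lemma}\label{lemma-disks}
Let $\gamma'$ be obtained from $\gamma$ by deleting the components that bound disks in $N$, and let $n'$ list the remaining integers. Then $W(N,\gamma,n)$ is the boundary connected sum of $W(N,\gamma',n')$ with the disk bundles over the 2-sphere of Euler numbers $-n_j$, one for each deleted curve. In particular, $M(N,\gamma)=M(N,\gamma')$.
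\end{lemma}

\begin{proof}
The deleted curves bound disjoint disks, by an innermost circle argument. Place these disks in one half of $DN$, with interiors off the equator. They show that the deleted curves form an unlink, split from $\gamma'$. The framing from the equator agrees with the framing from the disks.
\end{proof}

Now let $\epsilon$ be an orientation-reversing face-pairing of a faceted 3-ball $B$. Removing an open regular neighborhood of the image of the 1-skeleton from $B/\epsilon$ leaves a handlebody $H$, called $H_\Delta$ in \cite{CFLPP}. Its boundary contains disjoint curves, one encircling each edge of $B/\epsilon$. By \cite[Theorem~4.3]{CFP4}, as recalled in \cite[Section~3.3]{CFLPP}, the bi-twist manifold $M(\epsilon,m)$ is obtained from the double $DH$ by surgery on these curves. With a suitable orientation, the coefficient on the $j$-th curve is $-1/m_j$, measured from the framing given by $\bd H$. For $m_j>0$, this is the same as $-1$ surgery on $m_j$ parallel copies of the curve. We record the conclusion.

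\begin{lemma}\label{lemma-facepairing}
Every twist manifold, suitably oriented, is a twisted double $M(H,\gamma)$ of a handlebody. Here $\gamma$ consists of $m_j$ parallel copies of the curve that encircles the $j$-th edge.\qed
\end{lemma}

The face-pairings of \cite{CFLPP} are reflections in the equatorial plane of $B$. For these, $B/\epsilon$ is $\Sth$, and the edges form a plane graph. The next lemma identifies the resulting manifolds. It is an instance of the Montesinos trick \cite{Mon75}; compare \cite{OS05, MV01}.

\begin{lemma}\label{lemma-plane}
Let $G$ be a connected graph in a 2-sphere in $\Sth$, with an integer $m_e\geq 0$ on each edge. Let $H$ be the exterior of $G$, and let $\gamma$ consist of $m_e$ parallel meridians of each edge $e$. Then $M(H,\gamma)$ is the double branched cover of an alternating link. Conversely, the oriented double branched cover of any link with a connected alternating diagram arises in this way.
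\end{lemma}

\begin{proof}
Let $P$ be a regular neighborhood of $G$ in the 2-sphere. Cutting $\Sth$ along $P$ gives $H$. The double cover branched over $\bd P$ is made from two copies of $H$, glued so as to exchange the two sides of $P$. Reflection in the 2-sphere also exchanges these sides. Hence the cover is $DH$, and the preimage of $P$ is the equator.

An arc that crosses the band of $P$ belonging to $e$ lifts to a meridian of $e$. Putting a half twist in the band at this arc changes the cover by $\pm1$ surgery on the meridian. The sign depends only on the handedness of the half twist, and changes with it. Choose the handedness that gives $-1$, and put $m_e$ such half twists in each band. The boundary of the twisted surface has an alternating diagram, and its double branched cover is $M(H,\gamma)$.

Conversely, a connected alternating diagram has two checkerboard surfaces. All the half twists of one are right-handed, and all those of the other are left-handed. One of the two is therefore a twisted surface of the kind just constructed.
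\end{proof}

\begin{example}
The model for $F_n$ in \cite{CFLPP} has an equator and $n$ longitudes, and every multiplier is $1$. The graph $G$ is a wheel with $n$ spokes. Thus $F_n$ is a twisted double of a handlebody of genus $n$, along $2n$ curves.
\end{example}

\section{Sutured manifolds and convex surfaces}\label{sec-sutured}

\subsection{Hierarchies}

A \emph{sutured manifold} $(N,\Gamma)$ is a compact 3-manifold with no closed components, together with a division of $\bd N$ into two subsurfaces $R_+$ and $R_-$ that meet along their common boundary $\Gamma$. We require that every component of $\bd N$ meet $\Gamma$. We orient $R_\pm$ as subsurfaces of $\bd N$, and $\Gamma$ as the boundary of $R_+$. Thus $R_+$ lies to the left of $\Gamma$.

The sutured manifold is \emph{taut} if $N$ is irreducible, and the surface $R_+\sqcup -R_-$ is incompressible and minimizes the Thurston complexity $\chi_-$ in its homology class relative to a neighborhood of $\Gamma$ in $\bd N$. It is a \emph{product} if it has the form $(R\times I,\bd R\times\{0\})$.

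Let $F\subset N$ be a properly embedded oriented surface with no closed components, whose boundary $c=\bd F$ is transverse to $\Gamma$. Cut $N$ along $F$ to obtain $N'$. Then $\bd N'$ contains two copies $F_+$ and $F_-$ of $F$, where $F_+$ is the copy whose orientation agrees with that of $\bd N'$. The copy $F_+$ is attached to the part of $\bd N$ on the right of $c$, and $F_-$ to the part on the left. Put
\[
R'_\pm=(R_\pm\cap N')\cup F_\pm,\qquad \Gamma'=R'_+\cap R'_-.
\]
We say that $(N',\Gamma')$ is obtained by \emph{decomposing} $(N,\Gamma)$ along $F$.

We use Gabai's theorem on hierarchies \cite[Theorem~4.2]{Gab83}, see also \cite{Gab87}, in the following weak form. Gabai thickens the sutures to annuli, and allows $\bd F$ to contain circles in these annuli, oriented like the sutures. We push such circles slightly into $R_+$ and call them \emph{collar curves}. This does not change the result of the decomposition.

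\begin{theorem}[Gabai]\label{thm-gabai}
A connected taut sutured manifold can be reduced to a product by finitely many decompositions along connected surfaces with nonempty boundary. At each step, apart from collar curves, the boundary of the surface meets each component $V$ of $R_\pm$ either in arcs only, or in parallel, coherently oriented circles that are nonseparating in $V$.
\end{theorem}

We need one consequence of this condition on the boundary. Call the components of $\bd N\smallsetminus(\Gamma\cup c)$ \emph{regions}. A region is \emph{positive} or \emph{negative} according as it lies in $R_+$ or $R_-$. A \emph{route} is a sequence of regions, each reached from the previous one by crossing $\Gamma$ or $c$ from left to right.

\begin{definition}
The surface $F$ is \emph{admissible} if every positive region begins a route that ends at a negative region, and every negative region ends a route that begins at a positive region.
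\end{definition}

\begin{lemma}\label{lemma-admissible}
If $(N,\Gamma)$ is a sutured manifold and $\bd F$ satisfies the condition in Theorem~\ref{thm-gabai}, then $F$ is admissible.
\end{lemma}

\begin{proof}
A region adjacent to $\Gamma$ lies on a route with a single crossing, from $R_+$ to $R_-$. A region on the left of a collar curve begins a route that crosses the collar curves and then $\Gamma$. Each component $V$ of $R_\pm$ has nonempty boundary, so every other region is an annulus between two parallel nonseparating circles in some $V$. These circles are coherently oriented. Hence the annulus lies on a route that crosses all of them, beginning and ending at the region that contains the rest of $V$, away from its collar curves. That region is of one of the first two kinds, and of the first kind if $V\subset R_-$.
\end{proof}

\subsection{Taut sutures along given curves}

The next proposition supplies the sutures for the proof of Theorem~\ref{thm-main}. It rests on the parity of the Thurston norm \cite{Thu86}.

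\begin{proposition}\label{prop-sutures}
Let $N$ be compact, connected, and irreducible, with nonempty boundary. Suppose that no component of $\gamma$ bounds a disk in $N$. Then there is a taut sutured manifold $(N,\Gamma)$ in which the components of $\gamma$ are the cores of distinct annular components of $R_+\sqcup R_-$.
\end{proposition}

\begin{proof}
If $N$ is a ball, then $\gamma$ is empty and we take $\Gamma$ to be a circle. Otherwise $\bd N$ contains no sphere, and $N$ is aspherical, so $\pi_1(N)$ is torsion-free. Call a simple closed curve in $\bd N$ \emph{good} if it bounds no disk in $N$. By Dehn's lemma, this means that it is nontrivial in $\pi_1(N)$.

Choose a maximal family $P$ of disjoint, pairwise nonparallel good curves that contains a parallel of each component of $\gamma$. Let $Q$ be a component of $\bd N$ cut along $P$. Suppose that $Q$ has positive genus. Then it contains two curves that cross once. They cannot both be null-homologous in $N$, so one is good, contrary to maximality. Suppose that $Q$ is planar with at least four boundary circles, and let $a,b,d$ be standard generators around three of them. The elements $ab$, $bd$, and $ad$ are represented by simple nonperipheral curves, so all three are trivial in $\pi_1(N)$. Then $a^2=1$, and so $a=1$, although $a$ is good. Thus $P$ cuts each torus of $\bd N$ into an annulus, and cuts the rest of $\bd N$ into pairs of pants.

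Shrink the pairs of pants to disjoint subsurfaces $Q_1,\dots,Q_l$, oriented as part of $\bd N$. They are incompressible, since their boundary curves are good. The closure $A$ of their complement in $\bd N$ consists of annuli and tori, and we may assume that $\gamma\subset A$.

Suppose that $l>0$. Glue two copies of $N$ along $Q_1\cup\dots\cup Q_l$ to obtain a manifold $X$. It is irreducible, and its boundary consists of tori. It contains a $\pi_1$-injective pair of pants, so it is not a solid torus, and therefore $\bd X$ is incompressible. Let $x$ be the Thurston norm on $H_2(X,\bd X)$. Each integral class $\alpha$ has a minimizing surface with no spheres, no disks, and no inessential boundary curves. So $x(\alpha)$ has the parity of the number of boundary curves of this surface. For surfaces with essential boundary curves, that parity is determined by $\bd\alpha\in H_1(\bd X)$. Hence
\[
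x(\pm[Q_1]\pm\dots\pm[Q_j])\equiv j \pmod 2
\]
for every $j$ and every choice of signs.

We now choose signs $s_i$ inductively so that $\alpha_j=\sum_{i\le j}s_i[Q_i]$ has norm $j$. If $x(\alpha_{j-1})=j-1$, then by the triangle inequality one of the classes $\alpha_{j-1}\pm[Q_j]$ has norm at least $j-1$. By parity its norm is at least $j$, and so it is exactly $j$. In the end $x(\alpha_l)=l$.

Let $\Gamma$ consist of parallel copies of the curves of $P$, lying in $A$, with at least one copy of each. Choose the parity of the number of copies so that the signs $s_i$ extend to an alternating labelling of the components of $\bd N\smallsetminus\Gamma$. This defines $R_\pm$. Take enough copies that each component of $\gamma$ is the core of its own annulus.

The surface $R_+\sqcup-R_-$ is incompressible, and its complexity is $l$. If $l=0$, it is certainly minimizing. If $l>0$, any competing surface in $N$ has its boundary in $A\subset\bd X$ and represents $\alpha_l$ in $H_2(X,\bd X)$. Its complexity is therefore at least $l$. Thus $(N,\Gamma)$ is taut.
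\end{proof}

\subsection{Convex surfaces and Weinstein domains}\label{sec-convex}

Let $S=R_+\cup_\Gamma R_-$ be a closed oriented surface, divided as above. A 1-form $\beta$ on $S$ is \emph{adapted} to $\Gamma$ if
\[
\pm d\beta>0 \text{ on the interior of } R_\pm,\qquad \beta>0 \text{ on the oriented curves } \Gamma.
\]
By Stokes' theorem, such a form can exist only if every component of $S$ meets $\Gamma$.

Given an adapted form, choose a function $u$ on $S$ that equals $\pm1$ on $R_\pm$ outside a thin neighborhood of $\Gamma$. Within that neighborhood, let $u$ pass monotonically from $1$ to $-1$ along the leaves of $\ker\beta$, vanishing transversely on $\Gamma$. Then $u\,d\beta+\beta\wedge du>0$, so $\beta+u\,dy$ is a contact form on $S\times\R$.

We use three standard facts about a closed surface $S$ in a co-oriented contact 3-manifold. The first two are due to Giroux \cite{Gir91}; see also \cite[Section~4.8]{Gei08}. The third is the Legendrian realization principle \cite{Hon00}.
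\begin{enumerate}
\item[(C1)] The surface is convex with dividing set $\Gamma$ and positive region $R_+$ if and only if the contact form pulls back to a positive multiple of a form adapted to $\Gamma$.
\item[(C2)] In that case, for any adapted form $\beta$ and any $u$ as above, $S$ can be isotoped to have a neighborhood in which the contact structure is $\ker(\beta+u\,dy)$, with $S=\{y=0\}$.
\item[(C3)] Let $C$ be a union of disjoint circles in $S\smallsetminus\Gamma$ such that every component of $S\smallsetminus C$ meets $\Gamma$. After an isotopy of $S$, the link $C$ is Legendrian, and its contact framing is the framing given by $S$.
\end{enumerate}

A \emph{Weinstein domain} is a compact manifold with a 1-form $\lambda$ such that $d\lambda$ is symplectic, the dual Liouville field $Z$ points out along the boundary, and $Z$ is gradient-like for some Morse function. After adding a constant, one can change the Morse function in a collar so that it agrees near the boundary with any given function that increases along $Z$. In particular, it can be made constant on the boundary. By moving the boundary along the flow of $Z$ in the completion, one can make $\lambda$ restrict to any given contact form for the boundary contact structure. We also use the following.
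\begin{enumerate}
\item[(W1)] A Stein domain is Weinstein. A Weinstein domain can be deformed to a Stein domain, and the contact structure on its boundary changes by an isotopy \cite{CE12}.
\item[(W2)] Attaching a 2-handle to a Stein domain along a Legendrian knot, with any framing less than the contact framing, gives a Stein domain \cite{Eli90, Wei91, Gom98}.
\item[(W3)] In a Stein surface, a smoothly embedded sphere that is nontrivial in homology has square at most $-2$ \cite{LM98}.
\end{enumerate}

\begin{definition}
Orient $N\times I$ so that the copy $N\times\{1\}$ in its boundary has the orientation of $N$, and orient the equator as $\bd N$. The sutured manifold $(N,\Gamma)$ is \emph{Stein} if $N\times I$ has a Weinstein structure for which the equator is convex, with dividing set $\Gamma$ and positive region $R_+$.
\end{definition}

By (W1), we could equally ask for a Stein structure here.

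\section{Stein structures}\label{sec-stein}

We first treat products, and then show that being Stein passes backwards through an admissible decomposition.

Throughout this section, $F$ is a compact oriented surface with no closed components. It has a Weinstein structure, with form $\beta_F$, Liouville field $Z_F$, and Morse function $f$. We write $\theta$ for a point of $c=\bd F$, and $d\theta$ for a fixed positive 1-form on $c$. There is a collar $c\times(-1,0]$, with coordinates $(\theta,s)$, in which $Z_F=\bd_s$. We choose $d\theta$ so that $\beta_F=e^s\,d\theta$ there. Later we will multiply $\beta_F$ by a small constant, which does not affect $Z_F$.

Fix a smooth function $\rho\colon F\to[0,2]$ that is supported in the collar and depends only on $s$. We require that $\rho=2$ on $c$, and that $\rho'(s)>0$ wherever $\rho>0$.

\subsection{The product case}

\begin{lemma}\label{lemma-product}
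A product sutured manifold $(F\times I,\bd F\times\{0\})$ is Stein.
\end{lemma}

\begin{proof}
On $F\times\R^2$, take $\lambda=\beta_F+\frac12(x\,dy-y\,dx)$. The Liouville field is $Z_F+\frac12(x\bd_x+y\bd_y)$. It is gradient-like for $f+x^2+y^2$, and it points out of the domain $\{\rho+x^2+y^2\le1\}$. This domain is $F\times I\times I$ with its corners rounded, and its equator is $\{\rho+x^2=1,\ y=0\}$.

The equator consists of two sheets $x>0$ and $x<0$ over a slightly smaller copy of $F$, joined along a fold. On it, $\lambda$ is the pullback of $\beta_F$. Hence $d\lambda$ is positive on one sheet and negative on the other, and $\lambda$ is positive on the fold. Now apply (C1), replacing $y$ by $-y$ if necessary to match the orientations.
\end{proof}

\subsection{Forms on the equator}

Let $F$ be an admissible surface in $(N,\Gamma)$, and let $(N',\Gamma')$ be the result of the decomposition. Write $S=\bd N$ and $S'=\bd N'$. The key point is that the characteristic foliation of $S$ can be chosen transverse to $c=\bd F$.

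\begin{lemma}\label{lemma-transverse}
There is a form $\beta$ on $S$ that is adapted to $\Gamma$ and positive on the oriented curves $c$.
\end{lemma}

\begin{proof}
Let $G=\Gamma\cup c$. We regard $G$ as an oriented graph, counting a circle without crossings as an edge. Given weights on the edges, define the \emph{outflow} of a region $Q$ to be the total weight of the edges that have $Q$ on their left, minus the total weight of those that have $Q$ on their right.

Adding $1$ to the weight at each crossing of a route raises the outflow of its first region by $1$ and lowers that of its last region by $1$. Other outflows are unchanged. Start with zero weights, and do this for routes from positive regions to negative regions, chosen so that every region is an endpoint of at least one. This is possible because $F$ is admissible. Then add a small positive number to every weight. All weights are now positive, and the outflow of each region has the sign of that region.

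Since $\Gamma$ and $c$ are transverse, there is a 1-form $\beta_0$ on $S$ that is positive on both. By scaling it down and adding forms supported near interior points of edges, we make its integral over each edge equal to the weight. Then $\int_Q d\beta_0$ is the outflow of $Q$. So we can choose a smooth 2-form $\Omega$, positive on the interior of $R_+$ and negative on the interior of $R_-$, with
\[
\int_Q\Omega=\int_Q d\beta_0\qquad\text{for every region } Q.
\]

Write $\Omega-d\beta_0=d\eta$. The class of $\eta$ in $H^1(G;\R)$ maps to zero in $H^2(S,G;\R)$, so it comes from $H^1(S;\R)$. After subtracting a closed form from $\eta$, we have $\eta=dh$ along $G$, where $h$ is a continuous function on $G$ that is smooth on each curve. Because the curves cross transversely, $h$ extends to a smooth function on $S$. The form $\beta=\beta_0+\eta-dh$ has $d\beta=\Omega$, and it agrees with $\beta_0$ on vectors tangent to $\Gamma$ or $c$.
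\end{proof}

Fix such a form $\beta$. The leaves of $\ker\beta$ cross $c$ transversely. So $c$ has a neighborhood $c\times[-\delta,\delta]$, with coordinates $(\theta,t)$, in which
\[
dt\wedge d\theta>0,\qquad \beta=b(\theta,t)\,d\theta,\qquad b>0.
\]
The left side of $c$ is $t<0$, and the sign of $d\beta$ is the sign of $\bd_tb$.

We build $S'$ as follows. Cut $S$ along $c$. Extend the side $t\ge0$ by a collar $c\times[-1,0]$, and attach $F_+$ along $t=-1$, with $s=t+1$. Extend the side $t\le 0$ by a collar $c\times[0,1]$, and attach $F_-$ along $t=1$, with $s=1-t$.

\begin{lemma}\label{lemma-cap}
After multiplying $\beta_F$ by a small positive constant and isotoping $\Gamma'$, there is a form $\beta'$ on $S'$, adapted to $\Gamma'$, with the following properties.
\begin{enumerate}
\item On the surface $S$ cut along $c$, we have $\beta'=\beta$.
\item On the two added collars, $\beta'$ is a positive multiple of $d\theta$.
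\item The surfaces $F_\pm$ lie in the interiors of $R'_\pm$, and $\beta'=\beta_F$ on each of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the collar $c\times[-1,0]$. Since $\beta$ is positive on $\Gamma$, near each point of $\Gamma\cap c$ the curve $\Gamma$ is the graph of a function $t(\theta)$, with $R_+$ on the side of smaller $t$. In particular, $\Gamma$ continues into $t<0$ over the arcs of $c\cap R_-$.

Over each such arc, join the two continuations by the graph of a smooth function with values in $(-\frac12,0)$ on the interior of the arc. Over each circle of $c\cap R_-$, take the graph $t=-\frac14$. Declare the parts of the collar between these graphs and $t=0$ to be negative, and the rest of the collar to be positive. This is the division $R'_\pm$, with the part of $\Gamma'$ that runs along $\bd F_+$ pushed into the collar.

Choose a smooth function $w$ on $c\times[-\frac12,0]$ that agrees with $\bd_tb$ near $t=0$. Require that $w$ vanish on the graphs, and that elsewhere it be nonzero with the sign just declared. We may take $w$ so small away from $t=0$ that
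\[
g(\theta,t)=b(\theta,0)-\int_t^0 w(\theta,\tau)\,d\tau
\]
is positive. At $t=-\frac12$ we have $\bd_tg>0$. So for every sufficiently small $\kappa>0$, we can extend $g$ over $c\times[-1,-\frac12]$ with $\bd_tg>0$, and with $g=\kappa e^{t+1}$ near $t=-1$. The form $g\,d\theta$ joins $\beta$ smoothly to the form $\kappa\beta_F$ on $F_+$. Its differential has the required signs. It is positive on the graphs, which are oriented by increasing $\theta$ as part of the boundary of $R'_+$.

The other collar is treated in the same way, with $t$ replaced by $-t$ and the roles of $R_+$ and $R_-$ exchanged. We use the same $\kappa$ for both. On $F_-$, the form $d\beta_F$ is negative, because $F_-$ has the orientation opposite to that of $F$.
\end{proof}

In particular, every component of $\bd N'$ meets $\Gamma'$. So $(N',\Gamma')$ is again a sutured manifold in our sense.

\subsection{The general case}

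We now reverse the decomposition. The handle below is the one that Avdek \cite{Avd21} uses for the Liouville connected sum. We describe it explicitly, since we must follow the equator through it.

\begin{proposition}\label{prop-glue}
If $F$ is admissible and $(N',\Gamma')$ is Stein, then $(N,\Gamma)$ is Stein.
\end{proposition}

\begin{proof}
Let $(W',\lambda')$ be the given Weinstein structure on $N'\times I$. Take $\beta$ and $\beta'$ from Lemmas~\ref{lemma-transverse} and~\ref{lemma-cap}. By (C2) and the remarks in Section~\ref{sec-convex}, we may assume that $\lambda'$ restricts to $\beta'+u\,dy$ on a neighborhood of the equator $S'$ in $\bd W'$, with $u=\pm1$ on $F_\pm$. Thus, for some $\nu>0$,
\begin{equation}\label{eqn-feet}
\lambda'=\beta_F\pm dy\qquad\text{on } F_\pm\times[-2\nu,2\nu]\subset\bd W'.
\end{equation}
The coordinate $y$ is determined in sign by the orientations of $S'$ and $\bd W'$. It therefore increases toward the same end of $I$ along all of $S'$.

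\emph{The handle.} On $F\times\R^2$, put
\[
\lambda=\beta_F+2y\,dx+x\,dy.
\]
Then $d\lambda=d\beta_F+dy\wedge dx$ is symplectic, and the Liouville field is
\[
Z=Z_F-x\bd_x+2y\bd_y.
\]
The function $q=\rho+(y/\nu)^2$ satisfies $Zq>0$ wherever $q>0$. Choose a smooth function $k\colon[0,\infty)\to[-1,1]$ with $k(0)=-1$, with $k'>0$ on $[0,1)$, and with $k=1$ on $[1,\infty)$. Define
\[
\mathcal H=\{\,q\le1,\ \ k(q)\le x^2\le 1\,\}\subset F\times\R^2 .
\]

On the faces $x=\pm1$, the form $\lambda$ restricts to $\beta_F\pm dy$, and $Z$ points into $\mathcal H$. By \eqref{eqn-feet}, we may glue these faces to $\bd W'$, using the identity maps of $F$ and of the $y$-coordinate. The Liouville flows identify collars of the faces, so $\lambda'$ and $\lambda$ fit together to give a smooth form on
\[
W=W'\cup\mathcal H.
\]
The rest of $\bd\mathcal H$ is the hypersurface $x^2=k(q)$. It meets the faces to infinite order along $q=1$, so $\bd W$ is smooth. On this hypersurface,
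\[
Z\bigl(k(q)-x^2\bigr)=k'(q)\,Zq+2x^2>0,
\]
since $x=0$ forces $0<q<1$. Hence $Z$ points out of $W$ everywhere.

\emph{The Morse function.} Let $\chi$ be a cutoff function of $x^2$ that equals $1$ near $x=0$ and vanishes for $|x|\geq\frac12$. For small $\sigma>0$, consider the function
\[
\varphi=-x^2+\sigma\,\chi\cdot(f+y^2)
\]
on $\mathcal H$. Where $\chi=1$, we have $Z\varphi=2x^2+\sigma(Z_Ff+4y^2)$, so $\varphi$ is Morse and $Z$ is gradient-like for it. Elsewhere $|x|$ is bounded away from zero, so $Z\varphi>0$ when $\sigma$ is small. Near the faces, $\varphi=-e^{-2r}$, where $r$ is Liouville flow time measured from $\bd W'$. We may choose the Morse function on $W'$ to equal $-e^{-2r}$ near $\bd W'$. The two functions then fit together, and $W$ is a Weinstein domain.

\emph{The equator.} Up to rounding corners, $\mathcal H$ is $F\times I\times I$, with $x$ and $y$ as the two interval coordinates. It is attached along $F_\pm\times I$, with $y$ matched to the normal coordinate of $S'$ at both ends. Since $N$ is obtained from $N'$ by attaching $F\times I$ along $F_+$ and $F_-$, we conclude that $W$ is $N\times I$. Its equator is obtained from $S'$ by deleting the sets $\{\rho<1\}$ from $F_+$ and $F_-$, and inserting
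\[
T=\{\,y=0,\ \ \rho\le1,\ \ x^2=k(\rho)\,\}.
\]

On $T$ we have $\rho>0$, so $T$ lies over the collar of $F$. It is the product of $c$ with an arc in the $(s,x)$-plane that runs from $x=-1$ to $x=1$. The form $\lambda$ pulls back to $\beta_F$ on $T$, and this is a positive multiple of $d\theta$.

Thus the new equator is the surface $S$, cut along $c$, with a product of $c$ and an interval inserted. By Lemma~\ref{lemma-cap}, the contact form pulls back to $\beta$ outside this product, and to a positive multiple of $d\theta$ within it. Identify the new equator with $S$ by absorbing the product into $c\times[-\delta,\delta]$, preserving the coordinate $\theta$. The contact form then pulls back to a positive multiple of $\beta$ everywhere. By (C1), the equator is convex, with dividing set $\Gamma$ and positive region $R_+$.
\end{proof}

The obstructions come from spheres.

\begin{lemma}\label{lemma-spheres}
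If $W=W(N,\gamma,n)$ is Stein, then $N$ is irreducible, and no $\gamma_j$ with $n_j=1$ bounds a disk in $N$.
\end{lemma}

\begin{proof}
Such a disk, together with the core of the 2-handle, would form a sphere of square $-1$, contrary to (W3).

Let $\Sigma$ be a sphere in the interior of $N$. The manifold $W$ is homotopy equivalent to the 3-manifold $N^+$ obtained by attaching 2-handles to $N$ along $\gamma$. The sphere $\Sigma\times\{0\}$ lifts to a sphere of square zero in the universal cover of the interior of $W$. That cover is Stein \cite{Ste56}. By (W3) the lift is null-homologous, and so $\Sigma$ is null-homotopic in $N^+$. It therefore bounds a homotopy ball in $N^+$, which is a ball by the Poincar\'e conjecture. Each 2-handle misses $\Sigma$ and meets $\bd N^+$, so it lies outside this ball. Hence the ball lies in $N$.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{thm-taut}
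A connected sutured manifold $(N,\Gamma)$ is taut if and only if $N\times I$ has a Stein structure for which the equator is convex with dividing set $\Gamma$.
\end{theorem}

\begin{proof}
Suppose that $(N,\Gamma)$ is taut, and take a hierarchy as in Theorem~\ref{thm-gabai}. By Lemma~\ref{lemma-admissible} and the remark after Lemma~\ref{lemma-cap}, applied at each step in turn, every term is a sutured manifold in our sense and every decomposing surface is admissible. The last term is Stein by Lemma~\ref{lemma-product}. Repeated use of Proposition~\ref{prop-glue} shows that the first term is Stein.

Conversely, suppose that such a Stein structure exists. Then $N$ is irreducible by Lemma~\ref{lemma-spheres}. A Stein fillable contact structure is tight \cite{Eli90b}. So the upper half of $DN$ is a copy of $N$ with a tight contact structure and convex boundary, divided by $\Gamma$. By \cite[Theorem~1.1]{HKM02}, an irreducible sutured manifold with such a contact structure is taut.
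\end{proof}

\begin{corollary}\label{cor-legendrian}
Suppose that $N$ is irreducible and that no component of $\gamma$ bounds a disk in $N$. Then $N\times I$ has a Stein structure for which $\gamma$ is Legendrian, with contact framing equal to the framing given by the equator.
\end{corollary}

\begin{proof}
Choose $\Gamma$ by Proposition~\ref{prop-sutures}, and apply Theorem~\ref{thm-taut}. The components of $\gamma$ are the cores of distinct annular components of $R_+\sqcup R_-$, so every component of $\bd N\smallsetminus\gamma$ meets $\Gamma$. Now apply (C3).
\end{proof}

\begin{theorem}\label{thm-main}
The manifold $W(N,\gamma,n)$ admits the structure of a Stein domain if and only if $N$ is irreducible and no $\gamma_j$ with $n_j=1$ bounds a disk in $N$. In particular, $N\times I$ is a Stein domain if and only if $N$ is irreducible.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{lemma-spheres}. Suppose that they hold, and let $\gamma'$ and $n'$ be as in Lemma~\ref{lemma-disks}. By Corollary~\ref{cor-legendrian} and (W2), the manifold $W(N,\gamma',n')$ is Stein. The remaining summands in Lemma~\ref{lemma-disks} are disk bundles of Euler number at most $-2$. They are Stein by (W2), applied to the Legendrian unknot with Thurston--Bennequin number $-1$. A boundary connected sum of Stein domains is Stein.
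\end{proof}

\begin{corollary}\label{cor-doubles}
If $N$ is irreducible, then every twisted double $M(N,\gamma)$ is Stein fillable.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma-disks}, we may delete the components of $\gamma$ that bound disks. Then $W(N,\gamma)$ is Stein by Theorem~\ref{thm-main}.
\end{proof}

\section{Applications}\label{sec-applications}

\subsection{Twist manifolds}

\begin{theorem}\label{thm-twist}
Every twist manifold, suitably oriented, bounds a Stein domain whose intersection form embeds in a diagonal lattice $\langle -1\rangle^k$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemma-facepairing} and~\ref{lemma-disks}, the manifold is $M(H,\gamma)$, where $H$ is a handlebody and none of the $k$ components of $\gamma$ bounds a disk in $H$. By Theorem~\ref{thm-main}, the manifold $W=W(H,\gamma)$ is Stein.

Since $H_2(H)=0$, the group $H_2(W)$ is the kernel of the map $\Z^k\to H_1(H)$ given by the curves $\gamma_j$. If the 2-handles were attached with framing $0$, the result would be the product of a 3-manifold with $I$, whose intersection form is zero. Lowering each framing by $1$ changes the form to $a\cdot b=-\sum_j a_jb_j$.
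\end{proof}

\begin{corollary}\label{cor-nottwist}
The Poincar\'e homology sphere $S_5$ is not a twist manifold. Neither is the 3-torus, nor any closed 3-manifold with a nonzero triple cup product on $H^1(\,\cdot\,;\Q)$.
\end{corollary}

\begin{proof}
When the Poincar\'e sphere is oriented as the link of a singularity, every Stein filling has intersection form $-E_8$ \cite{OO99, Sti02}. With the other orientation it has no Stein filling \cite{Lis98}. The lattice $E_8$ does not embed in a diagonal lattice. Indeed, a unimodular sublattice is an orthogonal summand, and every summand of $\langle1\rangle^k$ is diagonal. So the first assertion follows from Theorem~\ref{thm-twist}.

Now let $M=\bd W$ be a twist manifold, with $W$ as in that theorem. The intersection form is definite, so $H^2(W,M;\Q)\to H^2(W;\Q)$ is injective. Hence $H^1(W;\Q)\to H^1(M;\Q)$ is onto. Since $W$ has the homotopy type of a 2-complex, all triple products of classes in $H^1(M;\Q)$ vanish.
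\end{proof}

\begin{remark}
There are closed hyperbolic 3-manifolds that map with degree one onto the 3-torus \cite{BW96}, and these are not twist manifolds either. The argument with cup products uses only the intersection form of $W$. The argument for $S_5$ needs the Stein structure. This manifold is $-1$ surgery on the left-handed trefoil, so it does bound a smooth 4-manifold with form $\langle-1\rangle$.
\end{remark}

\subsection{Alternating links and the Fibonacci manifolds}

\begin{theorem}\label{thm-alt}
The double branched cover of an alternating link is Stein fillable with each of its orientations.
\end{theorem}

\begin{proof}
Suppose that the link has a connected alternating diagram. By Lemma~\ref{lemma-plane}, its cover is a twisted double of the exterior of a connected graph in $\Sth$. This exterior is irreducible, so Corollary~\ref{cor-doubles} applies. For a disconnected diagram, the cover is a connected sum of such manifolds and copies of $S^1\times S^2$, and it is again Stein fillable. The mirror image of an alternating link is alternating, which gives the other orientation.
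\end{proof}

\begin{corollary}\label{cor-twobridge}
Let $K$ be a two-bridge knot with continued fraction $[2a_1,2a_2,\dots,2a_{2g}]$, where every $a_i$ is positive. Then every branched cyclic cover of $K$ is Stein fillable with each of its orientations. In particular, this holds for every Fibonacci manifold.
\end{corollary}

\begin{proof}
In the description of \cite[Section~4]{CFLPP}, the knot $K$ is realized with all latitudinal multipliers equal to $1$ and all longitudinal multipliers nonnegative. One inserts zeros by means of the identity $[\dots,a,0,b,\dots]=[\dots,a+b,\dots]$. The branched cyclic covers come from the unwound face-pairings, which are again reflections and have the same multipliers. A multiplier $0$ means that no surgery is done on the corresponding curve. By Lemmas~\ref{lemma-facepairing} and~\ref{lemma-plane}, each cover is the double branched cover of an alternating link. This fact is also known from \cite{MV01, Ter14}. Now apply Theorem~\ref{thm-alt}. The figure-eight knot is $[2,2]$.
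\end{proof}

\subsection{Surgery on sums of knots with their inverses}

The applications so far have used only handlebodies. We close with one that uses a knot exterior. Write $-J$ for the reversed mirror image of a knot $J\subset\Sth$.

\begin{corollary}
For every knot $J$ and every rational number $r\geq0$, the result of $r$ surgery on $J\mathbin\#-J$ is Stein fillable. If $r=1/k$ with $k$ a positive integer, it bounds a contractible Stein domain.
\end{corollary}

\begin{proof}
Let $N$ be the exterior of $J$, and let $\gamma$ be a meridian. The double $DN$ is $0$ surgery on $J\mathbin\#-J$. In this description $\gamma$ is a meridian of $J\mathbin\#-J$, and the equator gives it the framing $0$. Theorem~\ref{thm-main} settles the case $r=0$.

For $r>0$, the required manifold is $-1/r$ surgery on $\gamma$. Expand this into integer surgery on $\gamma$ and a chain of meridians. The coefficient on $\gamma$ is at most $-1$, and the others are at most $-2$. Corollary~\ref{cor-legendrian} and (W2) then give a Stein filling. For $r=1/k$ the filling is $W(N,\gamma,k)$. This is simply connected and acyclic, hence contractible.
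\end{proof}

\section{History}\label{sec-history}

We indicate the earlier work closest to ours, and the ideas that we have taken from it.

\subsection{Twisted face-pairings}
Cannon, Floyd, and Parry introduced the twist construction in \cite{CFP1, CFP2}, and found its Heegaard diagrams and surgery descriptions in \cite{CFP3}. In \cite{CFP4} they allowed negative multipliers and proved that every closed orientable 3-manifold is then obtained. Lemma~\ref{lemma-facepairing} restates their description. The branched cyclic covers of two-bridge knots have many other descriptions, which are surveyed by Mulazzani and Vesnin \cite{MV01}.

\subsection{Existence of tight contact structures}
Gabai's foliations \cite{Gab83} and the approximation theorem of Eliashberg and Thurston \cite{ET98} give tight contact structures on closed irreducible manifolds with positive first Betti number. The proof of tightness uses a symplectic form on $M\times I$, with $M$ closed. That product cannot be Stein, since its boundary is disconnected. Theorem~\ref{thm-taut} may be viewed as a counterpart for manifolds with boundary.

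Among Seifert fibered spaces, Gompf \cite{Gom98} constructed Stein fillings in most cases, and Lisca and Stipsicz \cite{LS09} determined which ones carry tight structures. These results cover Theorem~\ref{thm-alt} for two-bridge and alternating Montesinos links. We know of no earlier proof for all alternating links. Kaloti and Tosun \cite{KT17} found hyperbolic rational homology spheres with no fillable contact structure, so fillability does not follow from hyperbolicity.

\subsection{Hierarchies and convex surfaces}
The idea of building contact structures by reversing a sutured hierarchy is due to Honda, Kazez, and Mati\'c \cite{HKM02}. They cut along convex surfaces with Legendrian boundary, and prove tightness with a gluing theorem. We cut along surfaces with transverse boundary and work in the double. There each gluing is a Weinstein handle attachment, and tightness follows from the filling.

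\subsection{Handles and shadows}
Handle attachment along Legendrian knots goes back to Eliashberg \cite{Eli90} and Weinstein \cite{Wei91}. Avdek \cite{Avd21} introduced the handle modelled on a Liouville hypersurface, showed that it is Weinstein when the hypersurface is, and used it to fill certain contact manifolds that fiber over the circle. The new points in Proposition~\ref{prop-glue} are that the two copies of any admissible decomposing surface can serve as the feet of this handle, and that the equator stays convex.

Gompf \cite{Gom98} proved that the interior of every 2-handlebody is homeomorphic to a Stein surface, so the content of Theorem~\ref{thm-main} lies in the smooth structure. Costantino \cite{Cos06} gave a sufficient condition for a 4-manifold with a branched shadow to be Stein, in terms of an inequality between cochains on the shadow. The manifolds $W(N,\gamma,n)$ have shadows that embed in 3-manifolds, and his criterion overlaps with ours when a suitable branching is available. Theorem~\ref{thm-main} requires no such choice, and its conditions are also necessary.

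\end{document}
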